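\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\A}{\mathcal{A}}
\newcommand{\hA}{\widehat{\mathcal{A}}}
\newcommand{\hS}{\widehat{\mathcal{S}}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\bk}{\boldsymbol{k}}
\newcommand{\be}{\boldsymbol{\varepsilon}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Exact weighted sum formulas for finite and symmetric multiple zeta values of level two}
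\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Z. Li, Z. Wang and L. Zhang settled the weighted sum conjecture of Kaneko, Murakami and Yoshihara by means of a polynomial congruence modulo a prime $p$. We show that their congruence is the reduction of an identity over $\Q$, valid for every odd integer in place of $p$. This yields the weighted sum formula modulo all powers of $p$. We also prove it at roots of unity and for $t$-adic symmetric values, and we extend it to matrix weights and arbitrary indices. In weight $k$, the extension gives on the order of $2^k/k$ explicit relations that are independent modulo products, which is the largest possible order.
\end{abstract}

\section{Introduction}

By an index we mean a finite sequence $\bk=(k_1,\ldots,k_r)$ of positive integers. Its weight is $k_1+\cdots+k_r$ and its depth is $r$. When $k_r\ge2$, the series
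\[
\zeta(\bk)=\sum_{0<m_1<\cdots<m_r}\frac1{m_1^{k_1}\cdots m_r^{k_r}}
\]
converges to a multiple zeta value. Linear relations among these numbers have been a central topic since the work of Hoffman \cite{Hoffman1992} and Zagier \cite{Zagier}, and weighted sum formulas \cite{GuoXie,OhnoZudilin} form one of the basic families.

Truncating the series at $m_r<p$ and reducing modulo each prime $p$ gives the finite multiple zeta value (FMZV), an element of $\A=\prod_p\Z/p\Z\big/\bigoplus_p\Z/p\Z$. Kaneko and Zagier conjectured that FMZVs satisfy the same relations as the symmetric multiple zeta values, which are real numbers taken modulo $\pi^2$; see \cite{Kaneko}. A refinement of the conjecture \cite{Jarossay,OSY,Rosen} compares the truncated sums modulo all powers of $p$ with power series called $t$-adic symmetric values. Given a relation in $\A$, one therefore wants to lift it to all powers of $p$ and to prove the symmetric counterpart of the lift.

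Kaneko, Murakami and Yoshihara \cite{KMY} studied the FMZVs of level two,
\[
\zeta^{(2)}_{\A}(\bk)=\Biggl(\sum_{0<m_1<\cdots<m_r<p/2}\frac1{m_1^{k_1}\cdots m_r^{k_r}}\bmod p\Biggr)_p\in\A .
\]
Evaluations and sum formulas for them can be found in \cite{HPT,KMY,Wang}. They belong to the larger family of finite multiple mixed values \cite{LiWang,ZhaoMixed}, for which the real counterparts are built from alternating multiple zeta values \cite{ZhaoEuler}. The weighted sum formula conjectured at the end of \cite{KMY} was proved by Li, Wang and Zhang \cite{LWZ}, who showed that for an odd prime $p=2N+1$,
\begin{equation}\label{eq:LWZ}
\sum_{r\ge0}\ \sum_{1\le m_1<\cdots<m_r\le N}\ \prod_{j=1}^r\left(\frac x{m_j}+\frac{2(-1)^jz}{m_j^2}\right)\equiv\prod_{m=1}^N\left(1+\frac xm+\frac z{m^2}\right)\pmod p .
\end{equation}
As it stands, \eqref{eq:LWZ} is false modulo $p^2$ for every odd prime (Remark \ref{rem:sharp}). We show that it becomes an equality once the summation variables may also be half-integers.

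Throughout, $n=2N+1\ge3$ is an odd integer and $\cM_n=\{\frac12,1,\frac32,\ldots,N\}$.

\begin{thm}\label{thm:exact}
For $m\in\cM_n$, put
\[
w_j(m)=\frac xm+\frac{2(-1)^jz}{m^2}\quad(m\in\Z),\qquad w_j(m)=\frac n{2m}\quad(m\notin\Z).
\]
Then, in $\Q[x,z]$,
\begin{equation}\label{eq:exact}
\sum_{r\ge0}\ \sum_{\substack{m_1<\cdots<m_r\\ m_j\in\cM_n}}\ \prod_{j=1}^rw_j(m_j)=2^{n-1}\prod_{m=1}^N\left(1+\frac xm+\frac z{m^2}\right).
\end{equation}
\end{thm}

For $n=3$ this reads $1+3+(x-2z)+3(x+2z)=4(1+x+z)$. If $n=p$ is prime, each half-integer contributes a factor $p$, so \eqref{eq:exact} reduces to \eqref{eq:LWZ}. The identity also has a $q$-analogue, which we write with $q=e^{i\theta}$.

\begin{thm}\label{thm:q}
Let $\theta\in\CC$ satisfy $\cos(n\theta/2)\ne0$ and $\sin m\theta\ne0$ for all $m\in\cM_n$. With the weights
\[
w_j(m)=x\cot m\theta+\frac{2(-1)^jz\cos m\theta}{\sin^2m\theta}\quad(m\in\Z),\qquad w_j(m)=\tan\frac{n\theta}2\cot m\theta\quad(m\notin\Z),
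\]
the left-hand side of \eqref{eq:exact} equals
\[
\prod_{m=1}^N\left(1+\tan\frac{n\theta}2\cot\frac{(2m-1)\theta}2\right)\left(1+x\cot m\theta+\frac z{\sin^2m\theta}\right).
\]
\end{thm}

When $q$ is a primitive $n$-th root of unity, $\tan(n\theta/2)=0$. The half-integers then drop out, leaving a cyclotomic identity of the same shape as \eqref{eq:LWZ}.

To state the weighted sum formula, we allow an index to have an extra kind of component, written $\check1$, and call the result an extended index. Define $H_n(\bk)$ as the sum of $m_1^{-k_1}\cdots m_r^{-k_r}$ over $m_1<\cdots<m_r$ in $\cM_n$, where $m_i\notin\Z$ exactly when $k_i=\check1$, and the exponent $\check1$ is read as $1$. Up to a power of $2$, this is a truncated multiple mixed sum. Set
\[
\zeta^{(2)}_{\hA}(\bk)=(H_p(\bk))_p\in\hA=\varprojlim_e\Bigl(\prod_p\Z/p^e\Z\Big/\bigoplus_p\Z/p^e\Z\Bigr).
\]
For the symmetric values we adapt the truncation of \cite{OSY}. Keep the first $2M$ and the last $2M$ elements of $\cM_n$ and replace $n$ by a variable $t$. This gives the ordered list
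\begin{equation}\label{eq:list}
\tfrac12,\ 1,\ \ldots,\ M,\quad \tfrac t2-M,\ \ldots,\ \tfrac t2-1,\ \tfrac t2-\tfrac12,
\end{equation}
in which the points $j$ and $\frac t2+\frac12-j$ $(1\le j\le M)$ count as integral. Let $H_{t,M}(\bk)\in\Q[[t]]$ be the corresponding sum over \eqref{eq:list}. Let $\cZ$ be the $\Q$-algebra of alternating multiple zeta values, which contains $\log2$ and $\pi^2$. We check in Section \ref{sec:sym} that $H_{t,M}(\bk)$ converges coefficientwise to an element of $\cZ[[t]]$ as $M\to\infty$. Its image in $(\cZ/\pi^2\cZ)[[t]]$ is denoted by $\zeta^{(2)}_{\hS}(\bk)$. The empty index has value $1$. Finally, put
\[
(\lambda,\omega)=\bigl((p)_p,(2^{p-1})_p\bigr)\ \text{ if }\cF=\hA,\qquad(\lambda,\omega)=(t,2^t)\ \text{ if }\cF=\hS .
\]

\begin{thm}\label{thm:sum}
Let $I(a,b,l)$ be the set of extended indices made up of $a$ components $2$, $b$ components $1$ and $l$ components $\check1$. For $\cF\in\{\hA,\hS\}$ and $a,b\ge0$, we have
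\[
\sum_{l\ge0}\Bigl(\frac\lambda2\Bigr)^l\sum_{\bk\in I(a,b,l)}2^a(-1)^{\#\{i:\ i\text{ odd},\ k_i=2\}}\zeta^{(2)}_{\cF}(\bk)=\omega\sum_{\bk\in I(a,b,0)}\zeta^{(2)}_{\cF}(\bk).
\]
\end{thm}

The conjecture of \cite{KMY} is the case $\cF=\hA$ taken modulo $\lambda$.

Next we remove the restriction to components $1$ and $2$. Let $A,B,D$ be matrices of indeterminates of sizes $d_1\times d_1$, $d_1\times d_2$, $d_2\times d_2$, and let $E$ be a rational $d_2\times d_1$ matrix. Put
\begin{equation}\label{eq:matrices}
Y=\begin{pmatrix}A&0\\0&-D\end{pmatrix},\quad V=\begin{pmatrix}0&B\\-DE&0\end{pmatrix},\quad\Sigma=\begin{pmatrix}I&0\\0&-I\end{pmatrix},\quad X=Y-V.
\end{equation}
For a matrix $P$ with blocks $P_{ij}$ of the same shape, write $\langle P\rangle=\det(P_{11}+P_{12}E)$.

\begin{thm}\label{thm:matrix}
Let $W_k=2X^{k-1}Y$ for $k\ge1$ and $W_{\check1}=\lambda\Sigma/2$. For $\cF\in\{\hA,\hS\}$, we have
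\[
\Bigl\langle\sum_{\bk}\zeta^{(2)}_{\cF}(\bk)\,W_{k_r}\cdots W_{k_1}\Bigr\rangle=\omega^{d_1}\exp\Biggl(\sum_{k\ge1}\frac{\zeta^{(2)}_{\cF}(k)}k\Bigl(\tr X^k-(-1)^k(\tr A^k+\tr D^k)\Bigr)\Biggr),
\]
where $\bk$ runs over all extended indices.
\end{thm}

Theorem \ref{thm:sum} comes from the case $d_1=d_2=1$. Larger matrices give many more relations, which we make explicit in $\A$. With $\delta_{ml}$ the Kronecker symbol and $\sgn0=0$, set
\begin{align*}
\chi_{++}(m,l)&=1+\sgn(l-m),&\chi_{+-}(m,l)&=\delta_{ml},\\
\chi_{--}(m,l)&=1+\sgn(m-l),&\chi_{-+}(m,l)&=2+\delta_{ml}.
\end{align*}
For a cyclic sequence of signs $\be=(\varepsilon_i)_{i\in\Z/k\Z}$ and an index $\bk=(k_1,\ldots,k_r)$ of weight $k$, define the nonnegative integer
\[
g_{\be}(\bk)=\sum_f\ \prod_{i\in\Z/k\Z}\chi_{\varepsilon_i\varepsilon_{i+1}}\bigl(f(i),f(i+1)\bigr),
\]
where $f:\Z/k\Z\to\{1,\ldots,r\}$ runs over the maps taking each value $j$ exactly $k_j$ times. Let $\mathfrak m$ be the $\Q$-vector space with basis the nonempty indices, equipped with the harmonic product.

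\begin{thm}\label{thm:cyclic}
If $\be$ is not constant, then
\begin{equation}\label{eq:cyclic}
\sum_{\bk\text{ of weight }k}g_{\be}(\bk)\,\zeta^{(2)}_{\A}(\bk)=0 .
\end{equation}
For $k\ge12$, the elements $\sum_{\bk}g_{\be}(\bk)\bk$ with nonconstant $\be$ span a subspace of $\mathfrak m/\mathfrak m^2$ of dimension at least $2^{k-9}/k$.
\end{thm}

The whole weight $k$ part of $\mathfrak m/\mathfrak m^2$ has dimension at most $2^k/k$, so this order of growth is optimal. By comparison, \eqref{eq:LWZ} gives $\lfloor k/2\rfloor$ relations in weight $k$. As an example, $\be=(+,+,+,-)$ gives
\[
8\zeta^{(2)}_{\A}(1,1,2)+4\zeta^{(2)}_{\A}(1,3)+4\zeta^{(2)}_{\A}(2,2)+3\zeta^{(2)}_{\A}(4)=0.
\]
We do not claim that \eqref{eq:cyclic} generates all relations among FMZVs of level two.

All five theorems rest on one determinant identity, obtained by computing the determinant of a difference operator in two ways. In Section \ref{sec:proofs} we prove this identity, then two lemmas on symmetric values, and finally the theorems above.

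\section{Transfer matrices and the proofs}\label{sec:proofs}

\subsection{Generating functions and a determinant identity}\label{sec:det}

Suppose that the points of a finite ordered set carry weights $w_j(m)=f_0(m)+(-1)^jf_1(m)$, and let
\[
G^\pm=\sum_{r\ge0}(\pm1)^r\sum_{m_1<\cdots<m_r}\prod_{j=1}^rw_j(m_j).
\]
For the empty set, $G^+=G^-=1$. As in \cite{LWZ}, adding a new largest point $m$ has the effect
\begin{equation}\label{eq:transfer}
\begin{pmatrix}G^+\\G^-\end{pmatrix}\longmapsto\begin{pmatrix}1+f_0(m)&-f_1(m)\\f_1(m)&1-f_0(m)\end{pmatrix}\begin{pmatrix}G^+\\G^-\end{pmatrix}.
\end{equation}

\begin{rem}\label{rem:sharp}
Take the points $1,\ldots,N$ with the weights of \eqref{eq:LWZ}, and put $z=-1-x$. Induction on $N$ using \eqref{eq:transfer} gives
\[
(G^+,G^-)=\Bigl(2N+1,\ 1-\frac{1+2x}{1+x}N(N+1)\Bigr)\prod_{j=1}^N\frac{j^2-2j+2+(2-j)x}{j^2}.
\]
This is the simplest of the solutions found in \cite{LWZ}. If $2N+1=p$ is prime, no factor of the product vanishes in $\mathbb F_p[x]$, so $G^+\not\equiv0\pmod{p^2}$. The right-hand side of \eqref{eq:LWZ} is $0$ here. Hence \eqref{eq:LWZ} never holds modulo $p^2$.
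\end{rem}

We now generalize the matrices in \eqref{eq:transfer}. In this subsection $E$ may be any complex matrix. Put
\[
s(m)=\frac{\sin m\theta}\theta,\qquad c(m)=\cos m\theta,\qquad\tau=\frac{s(n/2)}{c(n/2)},
\]
with $s(m)=m$ when $\theta=0$. We assume that $c(n/2)\ne0$ and that $s$ has no zero on $\cM_n$. Writing $s=s(m)$ and $c=c(m)$, define
\begin{gather*}
L_\pm(m)=sI+V\pm cY,\qquad K(m)=L_-(m)^{-1}L_+(m),\qquad R(m)=I+\frac{\tau c}s\Sigma,\\
\kappa(m)=\frac{\det(sI+cA)\det(sI+cD)}{\det L_-(m)},\qquad\rho(m)=1+\frac{\tau c}s,
\end{gather*}
and let $\Phi=K(N)R(N-\frac12)\cdots K(1)R(\frac12)$.

\begin{thm}\label{thm:det}
We have
\[
\langle\Phi\rangle=\prod_{m=1}^N\kappa(m)\,\rho(m-\tfrac12)^{d_1}.
\]
\end{thm}

Both sides are meromorphic in $\theta$ and in the matrix entries. For the proof we may thus assume that $\theta/\pi$ is real and irrational, and that $A,B,D$ are complex matrices for which $L_-(1),\ldots,L_-(N)$ are invertible.

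Let $\mathcal U$ be the space of sequences $u(0),\ldots,u(N)$ in $\CC^{d_1}\oplus\CC^{d_2}$, written $u=(u_1,u_2)$, such that $u_1(N)=0$.

\begin{lem}\label{lem:elim}
Let $P_m,Q_m$ be square matrices of size $d_1+d_2$, with $P_m$ invertible. Put
\[
y_0=u_2(0)-Eu_1(0),\qquad y_m=P_mu(m)-Q_mu(m-1)\quad(1\le m\le N).
\]
Up to a sign depending only on $N,d_1,d_2$, the map $u\mapsto(y_0,\ldots,y_N)$ on $\mathcal U$ has determinant $\langle P_N^{-1}Q_N\cdots P_1^{-1}Q_1\rangle\prod_m\det P_m$.
\end{lem}

\begin{proof}
Up to sign, this is the determinant of $u\mapsto(u_1(N),y_0,\ldots,y_N)$ on the space of all sequences. The change of coordinates $u\mapsto(u_1(0),y_0,\ldots,y_N)$ is block triangular, with determinant $\prod_m\det P_m$. When all the $y_m$ vanish,
\[
u_1(N)=\begin{pmatrix}I&0\end{pmatrix}P_N^{-1}Q_N\cdots P_1^{-1}Q_1\begin{pmatrix}I\\E\end{pmatrix}u_1(0),
\]
which supplies the other factor.
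\end{proof}

Consider the trigonometric polynomials
\[
\phi_j(m)=s(m-N)\cos\bigl((j-1)(2m+1)\theta\bigr),\qquad\psi_j(m)=\cos\bigl(j(2m+1)\theta\bigr).
\]
The function $\psi_j$ is a polynomial of degree $j$ in $\cos((2m+1)\theta)$, and this cosine takes distinct values at $m=0,\ldots,N$. Hence each $u\in\mathcal U$ extends uniquely to a function of $m\in\mathbb R$ with
\[
u_1\in\bigoplus_{j=1}^N\phi_j\CC^{d_1},\qquad u_2\in\bigoplus_{j=0}^N\psi_j\CC^{d_2}.
\]
Let $\mathcal V$ be the space of functions $v=(v_1,v_2)$ with
\[
v_1\in\bigoplus_{j=1}^N\sin(2jm\theta)\CC^{d_1},\qquad v_2\in\bigoplus_{j=0}^N\cos((2j+1)m\theta)\CC^{d_2}.
\]
Here $v_1/\sin2m\theta$ and $v_2/\cos m\theta$ are polynomials in $\cos2m\theta$ of degrees at most $N-1$ and $N$. So $v_2(0),v(1),\ldots,v(N)$ are coordinates on $\mathcal V$. For $u\in\mathcal U$, define
\[
(\mathcal Du)(m)=L_-(m)u(m)+L_+(m)\Sigma u(-m).
\]
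The symbol $\doteq$ will denote equality up to a nonzero factor independent of $A,B,D$.

\begin{lem}\label{lem:tri}
The operator $\mathcal D$ maps $\mathcal U$ to $\mathcal V$, and
\[
\det\mathcal D\doteq\det D\prod_{m=1}^N\det\bigl(s(m)I+c(m)A\bigr)\det\bigl(s(m)I+c(m)D\bigr).
\]
\end{lem}

\begin{proof}
Write $f^e(m)=f(m)+f(-m)$ and $f^o(m)=f(m)-f(-m)$. Then
\begin{equation}\label{eq:components}
(\mathcal Du)_1=su_1^e-cAu_1^o+Bu_2^o,\qquad(\mathcal Du)_2=su_2^o+cDu_2^e-DEu_1^e.
\end{equation}
As trigonometric polynomials in $m\theta$, the function $\phi_j$ has degree $2j-1$ and only odd frequencies, while $\psi_j$ has degree $2j$ and only even frequencies. It follows that $\mathcal Du\in\mathcal V$.

The space $\mathcal U$ has one summand in each degree $0,\ldots,2N$, and $\mathcal V$ has one in each degree $1,\ldots,2N+1$. Since $\mathcal D$ raises the degree by at most one, it is block triangular. The terms of \eqref{eq:components} containing $B$ or $DE$ do not raise the degree, so they do not contribute to the diagonal blocks.

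Put $l=N+1-j$. Up to a nonzero constant and terms of lower degree, $\phi_j$ equals $\phi=\sin((2j-1)m\theta-l\theta)$. We have $\phi^e=-2\sin l\theta\cos((2j-1)m\theta)$ and $\phi^o=2\cos l\theta\sin((2j-1)m\theta)$, so
\[
s\phi^eI-c\phi^oA=-\bigl(s(l)I+c(l)A\bigr)\sin(2jm\theta)+\text{lower terms}.
\]
Similarly, $\psi_j^e=2\cos j\theta\cos2jm\theta$ and $\psi_j^o=-2\sin j\theta\sin2jm\theta$. For $j\ge1$ this gives
\[
s\psi_j^oI+c\psi_j^eD=\bigl(s(j)I+c(j)D\bigr)\cos((2j+1)m\theta)+\text{lower terms},
\]
and for $j=0$ it gives $2D\cos m\theta$. Multiplying the determinants of these blocks proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:det}]
For $1\le m\le N$, the definitions of $\phi_j$ and $\psi_j$ give
\[
-u_1(-m)=\frac{s(m+N)}{s(m-N-1)}u_1(m-1),\qquad u_2(-m)=u_2(m-1).
\]
By the addition formula for the sine,
\[
R(m-\tfrac12)=\frac{\diag\bigl(s(m+N)I,\ s(m-N-1)I\bigr)}{s(m-\frac12)\,c(n/2)}.
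\]
Hence there are nonzero scalars $\gamma_m$, independent of $A,B,D$, such that
\[
(\mathcal Du)(m)=L_-(m)u(m)-\gamma_mL_+(m)R(m-\tfrac12)u(m-1).
\]
Also $(\mathcal Du)_2(0)=2D(u_2(0)-Eu_1(0))$ by \eqref{eq:components}. Lemma \ref{lem:elim} now yields
\[
\det\mathcal D\doteq\det D\cdot\langle\Phi\rangle\prod_{m=1}^N\det L_-(m).
\]
Comparing with Lemma \ref{lem:tri} and cancelling the polynomial $\det D$, we get $\langle\Phi\rangle\doteq\prod_m\kappa(m)$. At $A=B=D=0$ we have $K(m)=I$ and $\kappa(m)=1$. The constant is therefore $\prod_m\rho(m-\frac12)^{d_1}$.
\end{proof}

\begin{rem}
The triangular action of a scalar difference operator on a quadratic lattice is also the key step in \cite{LWZ}, where it serves to locate roots modulo $p$. For $d_1=d_2=1$, Theorem \ref{thm:det} is closely related to the Sylvester-type determinants of Racah and $q$-Racah polynomials studied by Askey \cite{Askey} and, through block triangularization, by Holtz \cite{Holtz}.
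\end{rem}

\subsection{Two lemmas on symmetric values}\label{sec:sym}

Here $E$ is rational, and we work with power series in $t$ and the entries of $A,B,D$. All limits and estimates are coefficientwise. The symbol $\log^*M$ stands for a power of $\log M$, which may depend on the coefficient. Put $\ell=\sum_{j=1}^M1/j$.

We use the standard harmonic regularization of alternating sums \cite{ZhaoBook} in the following form. Consider the sum of $m_1^{-k_1}\cdots m_r^{-k_r}$ over $0<m_1<\cdots<m_r\le M$, with each $m_i$ confined to $\Z$ or to $\frac12+\Z$. After inserting the factors $\frac12(1\pm(-1)^{2m_i})$, regularization shows that this sum equals
\begin{equation}\label{eq:reg}
(\text{a polynomial in $\ell$ with coefficients in }\cZ)+O(M^{-1}\log^*M).
\end{equation}
Moving the cutoff by $\frac12$ affects only the error term. Expressions of the form \eqref{eq:reg} are closed under sums and products, and if one of them converges, its limit lies in $\cZ$.

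In particular, the coefficients of $H_{t,M}(\bk)$ have the form \eqref{eq:reg}. Passing from $M$ to $M+1$ inserts four adjacent points into \eqref{eq:list}. The reciprocals of the two integral ones add up to $O(M^{-2})$, and so do those of the other two. Therefore $H_{t,M+1}(\bk)-H_{t,M}(\bk)=O(M^{-2}\log^*M)$, and $H_{t,M}(\bk)$ has a limit in $\cZ[[t]]$.

To estimate products of matrices, we use the following identity. If $S_0,X_1,\ldots,X_e$ commute and $S_j=S_0+X_1+\cdots+X_j$, then
\begin{equation}\label{eq:perturb}
e^{X_e}(I+\eta_e)\cdots e^{X_1}(I+\eta_1)\,e^{S_0}=e^{S_e}(I+\eta_e')\cdots(I+\eta_1'),\qquad\eta_j'=e^{-S_{j-1}}\eta_je^{S_{j-1}}.
\end{equation}
In each application $S_0$, $X_j$ and $\eta_j$ have no constant term. A logarithmic bound for $S_{j-1}$ then costs only a power of the logarithm in $\eta_j'$.

Let $K_0,R_0,\kappa_0,\rho_0$ denote $K,R,\kappa,\rho$ with $\theta=0$ and with $\tau$ replaced by $t/2$. Thus
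\begin{equation}\label{eq:K0}
K_0(m)=I+2(mI-X)^{-1}Y=I+\sum_{k\ge1}\frac{W_k}{m^k},\qquad R_0(m)=I+\frac{t\Sigma}{2m}.
\end{equation}
Up to factors $I+O(|m|^{-2})$, these are $e^{2Y/m}$ and $e^{t\Sigma/2m}$, and $Y$ commutes with $\Sigma$. Put $\Delta=2Y+t\Sigma/2$ and
\begin{align*}
F_M&=K_0(M)R_0(M-\tfrac12)\cdots K_0(1)R_0(\tfrac12),\\
T_M(u)&=K_0(u-\tfrac12)R_0(u-1)\cdots K_0(u-M+\tfrac12)R_0(u-M),\\
T^+_M(u)&=R_0(u+M)K_0(u+M-\tfrac12)\cdots R_0(u+1)K_0(u+\tfrac12),
\end{align*}
where $u$ is now a complex variable. When $M$ increases by one, each of $e^{-\ell\Delta}F_M$, $T_M(u)e^{\ell\Delta}$ and $e^{-\ell\Delta}T_M^+(u)$ is multiplied by $I+O(M^{-2}\log^*M)$, locally uniformly in $u$. So they have limits $F$, $T(u)$ and $T^+(u)$. The coefficients of $T$ and $T^+$ are meromorphic, with poles in $\frac12\Z\setminus\{0\}$. By \eqref{eq:reg}, their Laurent coefficients at $u=0$ and $u=\frac12$ lie in $\cZ$, as do the coefficients of $F$. Expanding $T_M(t/2)F_M$ by \eqref{eq:K0}, we obtain
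\begin{equation}\label{eq:TF}
T(t/2)F=\sum_{\bk}\Bigl(\lim_{M\to\infty}H_{t,M}(\bk)\Bigr)W_{k_r}\cdots W_{k_1}.
\end{equation}

The first lemma takes an analytic limit of Theorem \ref{thm:det}. The idea of reaching symmetric values as limits of $q$-sums comes from \cite{BTT,TT}.

\begin{lem}\label{lem:limit}
We have
\[
\langle T(t/2)\,\Sigma\,F\rangle=\Bigl(2^t\cos\frac{\pi t}2\Bigr)^{d_1}\lim_{M\to\infty}\prod_{j=1}^M\kappa_0(j)\,\kappa_0\Bigl(\frac{t+1}2-j\Bigr).
\]
\end{lem}

\begin{proof}
Apply Theorem \ref{thm:det} with $N=M^2$ and $\theta=2\pi/(n-t)$, where $M$ is large. Put $\delta(m)=\min(m,n/2-m)$. Uniformly for $m\in\cM_n$ and complex $|t|\le\frac14$,
\[
1/s(m)=O(1/\delta(m)),\qquad c(m)=O(1),\qquad\tau=\theta^{-1}\tan(t\theta/2)=t/2+O(M^{-4}).
\]
The estimates for single factors below are uniform in this disc. By Cauchy's inequality they also hold coefficientwise in $t$. Every factor has constant term $I$, and
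\[
K(m)=\Bigl(I+\frac1sV-\frac csY\Bigr)^{-1}\Bigl(I+\frac1sV+\frac csY\Bigr).
\]
We split $\Phi$ into three ranges.

For $m\le M$, both $1/s$ and $c/s$ equal $1/m+O(M^{-3})$. These factors have product $F_M+O(M^{-2}\log^*M)$.

For $m\ge n/2-M$, put $\mu=m-(n-t)/2$, so that $m\theta=\pi+\mu\theta$. Then $1/s=-1/\mu+O(M^{-3})$ and $c/s=1/\mu+O(M^{-3})$. Since $\Sigma V\Sigma=-V$ and $\Sigma Y\Sigma=Y$, these factors have product $\Sigma T_M(t/2)\Sigma+O(M^{-2}\log^*M)$.

In the middle range, $K(m)$ and $R(m)$ equal $e^{2Yc/s}$ and $e^{\tau\Sigma c/s}$ up to factors $I+O(\delta(m)^{-2})$. The integers of this range are permuted by $m\mapsto m'=N+1-m$, and the half-integers by $m\mapsto m'=N-m$. As $s(N)$ and $s(N+1)$ are $O(1)$,
\[
\frac{c(m)}{s(m)}+\frac{c(m')}{s(m')}=\frac{s(m+m')}{s(m)s(m')}=O(\delta(m)^{-2}).
\]
The exponents thus add up to $O(M^{-1})$, and their partial sums are $O(\log M)$. By \eqref{eq:perturb}, the middle product is $I+O(M^{-1}\log^*M)$.

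Since $F_M$ and $T_M(t/2)$ are $O(\log^*M)$ and $\Sigma$ commutes with $\Delta$, we conclude that $\Phi\to\Sigma T(t/2)\Sigma F$. The leftmost $\Sigma$ does not affect $\langle\,\cdot\,\rangle$.

The same estimates apply to the scalars $\rho$ and $\kappa$. Indeed, $\kappa(m)$ is unchanged by $V\mapsto-V$, and it equals $\exp(2(c/s)\tr A)(1+O(\delta(m)^{-2}))$. It remains to note that
\[
\lim_{M\to\infty}\prod_{j=1}^M\rho_0(j-\tfrac12)\rho_0(\tfrac t2-j)=\frac{\Gamma(\frac12)\Gamma(1-\frac t2)}{\Gamma(\frac{1+t}2)\Gamma(1-t)}=2^t\cos\frac{\pi t}2
\]
by the duplication and reflection formulas.
\end{proof}

Compared with \eqref{eq:TF}, Lemma \ref{lem:limit} has an extra factor $\Sigma$. The second lemma removes it modulo $\pi^2$. Its proof is a matrix form of Bouillot's reduction of multitangent functions \cite{Bouillot}; see \cite{CH,Hirose} for related results on multiple $t$-values and symmetric values.

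\begin{lem}\label{lem:block}
The upper right block of $T(t/2)$ has coefficients in $\pi^2\cZ$.
\end{lem}

\begin{proof}
Let $P(u)=T^+(u)R_0(u)T(u)$. The relations
\[
T(u+1)=K_0(u+\tfrac12)R_0(u)T(u),\qquad T^+(u)=T^+(u+1)R_0(u+1)K_0(u+\tfrac12)
\]
show that $P(u+1)=P(u)$. From $\Sigma L_\pm(-m)\Sigma=-L_\mp(m)$ we get $K_0(m)\Sigma K_0(-m)=\Sigma$. Also $R_0(m)\Sigma R_0(-m)=(1-t^2/4m^2)\Sigma$. Hence the pole of $P$ at $0$, which is at most simple, has residue
\[
\frac t2\,T^+(0)\Sigma T(0)=\frac t2\prod_{j\ge1}\Bigl(1-\frac{t^2}{4j^2}\Bigr)\Sigma=\frac{\sin(\pi t/2)}\pi\,\Sigma .
\]

Now let $|\operatorname{Re}u|\le1$ and $|\operatorname{Im}u|\ge2$. Apply \eqref{eq:perturb} with $S_0=\ell\Delta$ to $T_M^+(u)R_0(u)T_M(u)e^{\ell\Delta}$, whose factors are attached to points $\mu\in u+\frac12\Z$. The sums $\ell+\sum_{j=1}^M(u-j)^{-1}$ and $\ell+\sum_{j=1}^M(u-j+\frac12)^{-1}$ are $O(\log|u|)$ uniformly in $M$. So the partial sum of the exponents at the point $\mu$ is $O(\log|\mu|)$. Letting $M\to\infty$, we find
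\[
P(u)=\exp\Bigl(\frac{\pi t}2\Sigma\cot\pi u-2\pi Y\tan\pi u\Bigr)\Bigl(I+O\Bigl(\sum_\mu|\mu|^{-2}\log^*|\mu|\Bigr)\Bigr).
\]
Thus $P(u)\to e^{\mp\pi i\Delta}$ as $\operatorname{Im}u\to\pm\infty$. Subtracting the principal parts and applying Liouville's theorem gives
\[
P(u)=\cos\pi\Delta+\sin\frac{\pi t}2\,\Sigma\cot\pi u+\sum_{j\ge0}C_j\frac{d^j}{du^j}(\pi\tan\pi u).
\]
The constant $\cos\pi\Delta$ is found by averaging the two limits. The $C_j$ come from the principal part at $u=\frac12$. Hence their coefficients lie in $\cZ$, and the sum over $j$ is finite in each coefficient.

All Taylor coefficients of $\pi\tan\pi u$ at $0$ lie in $\pi^2\Q[\pi^2]$. Multiplying by $u$ and expanding at $u=0$, we therefore obtain
\[
T^+(u)\Bigl(uI+\frac t2\Sigma\Bigr)T(u)\equiv uI+\frac t2\Sigma\pmod{\pi^2\cZ}.
\]
Put $u=t/2$ and cancel $t$. With $\Pi=\diag(I,0)$, this gives $\Pi\,T(t/2)\equiv T^+(t/2)^{-1}\Pi$. The last $d_2$ columns of the right-hand side vanish, which proves the lemma.
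\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorems \ref{thm:exact} and \ref{thm:q}]
Specialize \eqref{eq:matrices} to
\begin{equation}\label{eq:special}
d_1=d_2=1,\qquad A=\alpha,\quad B=-\alpha,\quad D=\beta,\quad E=1.
\end{equation}
Put $\nu=1-\theta^2\alpha\beta$, $x=(\alpha+\beta)/\nu$ and $z=\alpha\beta/\nu$. Then $x$ and $z$ are algebraically independent. Multiplying $L_+(m)$ on the left by the adjugate of $L_-(m)$ and using $c^2=1-\theta^2s^2$, we find
\begin{equation}\label{eq:scalar}
\begin{aligned}
K(m)&=\frac{\nu s^2}{\det L_-(m)}\begin{pmatrix}1+xc/s&-2zc/s^2\\2zc/s^2&1-xc/s\end{pmatrix},\\
\kappa(m)&=\frac{\nu s^2}{\det L_-(m)}\Bigl(1+\frac{xc}s+\frac z{s^2}\Bigr).
\end{aligned}
\end{equation}
The common prefactor cancels in Theorem \ref{thm:det}. Both the remaining matrix and $R(m)$ have the form \eqref{eq:transfer}. Hence, for the weights $xc/s+2(-1)^jzc/s^2$ at integers and $\tau c/s$ at half-integers,
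\[
G^+=\prod_{m=1}^N\rho(m-\tfrac12)\Bigl(1+\frac{xc(m)}{s(m)}+\frac z{s(m)^2}\Bigr).
\]
For $\theta\ne0$, replacing $(x,z)$ by $(x/\theta,z/\theta^2)$ gives Theorem \ref{thm:q}. For $\theta=0$ we have $\tau=n/2$ and
\begin{equation}\label{eq:rho}
\prod_{m=1}^N\rho(m-\tfrac12)=\prod_{m=1}^N\frac{2(N+m)}{2m-1}=2^{n-1},
\end{equation}
which gives Theorem \ref{thm:exact}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:matrix}]
We have
\[
\log\kappa_0(m)=\sum_{k\ge1}\frac{\tr X^k-(-1)^k(\tr A^k+\tr D^k)}{k\,m^k}.
\]
For $\cF=\hA$, take $\theta=0$ and $n=p$. By \eqref{eq:K0} with $t=p$, we have $\Phi=\sum_{\bk}H_p(\bk)W_{k_r}\cdots W_{k_1}$. The claim follows from Theorem \ref{thm:det} and \eqref{eq:rho}, since each $H_p(\bk)$ is $p$-integral and the terms with at least $e$ components $\check1$ vanish modulo $p^e$.

For $\cF=\hS$, Lemma \ref{lem:block} gives $\langle T(t/2)F\rangle\equiv\langle T(t/2)\Sigma F\rangle\pmod{\pi^2\cZ}$. The claim follows from \eqref{eq:TF} and Lemma \ref{lem:limit}, because $\cos(\pi t/2)\equiv1$.
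\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sum}]
For $\cF=\hA$, compare the coefficients of $x^bz^a$ in \eqref{eq:exact} with $n=p$.

For $\cF=\hS$, specialize Theorem \ref{thm:matrix} as in \eqref{eq:special}, and use \eqref{eq:scalar} with $\theta=0$ at the integral points of \eqref{eq:list}. The product of the prefactors $\det(I-X/m)^{-1}$ converges to a series whose image modulo $\pi^2$ is the unit $\exp\bigl(\sum_k\zeta^{(2)}_{\hS}(k)\tr X^k/k\bigr)$. After cancelling it, we are left with
\[
\lim_{M\to\infty}G^+\equiv2^t\lim_{M\to\infty}\prod_{m\text{ integral}}\Bigl(1+\frac xm+\frac z{m^2}\Bigr)\pmod{\pi^2\cZ}.
\]
Here $G^+$ is formed on \eqref{eq:list} with the weights of Theorem \ref{thm:exact}, with $t$ in place of $n$. The substitution $x=\alpha+\beta$, $z=\alpha\beta$ is injective on power series over any commutative ring. So we may again compare the coefficients of $x^bz^a$.
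\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cyclic}]
\emph{The relations.} Let $\theta=0$, let $n=p$ be prime, and put $C=-DE$. Apply Lemma \ref{lem:elim} with $P_m=L_-(m)$ and $Q_m=L_+(m)$. As coordinates on $\mathcal U$, use $y_0$ and the differences $h(m)=u(m)-u(m-1)$. This change of coordinates has determinant $\pm1$. On the subspace $y_0=0$,
\begin{align*}
u_1(m)+u_1(m-1)&=-\sum_{l=1}^N\chi_{++}(m,l)h_1(l),\\
u_2(m)+u_2(m-1)&=\sum_{l=1}^N\bigl(\chi_{--}(m,l)h_2(l)-2Eh_1(l)\bigr).
\end{align*}
Since $y_m=(mI+V)h(m)-Y(u(m)+u(m-1))$, the map $h\mapsto(y_m/m)_{m=1}^N$ has matrix $I+\Omega$, where
\[
\Omega=\begin{pmatrix}A\otimes\Omega_{++}&B\otimes\Omega_{+-}\\C\otimes\Omega_{-+}&D\otimes\Omega_{--}\end{pmatrix},\qquad\Omega_{\varepsilon\varepsilon'}=\Bigl(\frac{\chi_{\varepsilon\varepsilon'}(m,l)}m\Bigr)_{1\le m,l\le N}.
\]
Thus $\det(I+\Omega)=\langle K(N)\cdots K(1)\rangle\prod_m\det(L_-(m)/m)$, the sign being fixed by $A=B=D=0$. Modulo $p$ we have $R(m-\frac12)\equiv I$ and $\rho(m-\frac12)\equiv1$. So Theorem \ref{thm:det} gives
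\begin{equation}\label{eq:Omega}
\det(I+\Omega)\equiv\prod_{m=1}^N\det(I+A/m)\det(I+D/m)\pmod p.
\end{equation}
This is a polynomial identity over $\mathbb F_p$ in the entries of $A,B,D,E$. Substituting $E=-D^{-1}C$ shows that it holds for arbitrary $A,B,C,D$.

Label the rows and columns of $\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)$ by $i\in\Z/k\Z$, placing $i$ in the first block when $\varepsilon_i=+$. Put a variable $y$ in each position $(i,i+1)$ and $0$ elsewhere. Since $\be$ is not constant, $A$ and $D$ are nilpotent. The matrix $\Omega$ is block cyclic, and \eqref{eq:Omega} becomes
\[
\det\bigl(I-(-y)^k\,\Omega_{\varepsilon_1\varepsilon_2}\cdots\Omega_{\varepsilon_k\varepsilon_1}\bigr)\equiv1\pmod p.
\]
The coefficient of $y^k$ gives
\[
\sum_{m_1,\ldots,m_k=1}^N\ \prod_{i\in\Z/k\Z}\frac{\chi_{\varepsilon_i\varepsilon_{i+1}}(m_i,m_{i+1})}{m_i}\equiv0\pmod p.
\]
Grouping the terms by the relative order of $m_1,\ldots,m_k$ yields \eqref{eq:cyclic}.

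\emph{Independence.} Write $Z_{\be}=\sum_{\bk}g_{\be}(\bk)\bk$. Identify an index $\bk$ with $\sum_{m_1<\cdots<m_r}\xi_{m_1}^{k_1}\cdots\xi_{m_r}^{k_r}$ in variables $\xi_1,\ldots,\xi_k$. This is faithful in weights at most $k$ and turns the harmonic product into multiplication. Let $\Xi=\diag(\xi_m)$, let $J$ be the all-ones matrix, and let $U$ be the matrix $\chi_{++}$, which is upper triangular with unit diagonal. Then
\[
Z_{\be}=\tr\prod_{i=1}^k\Xi\,\chi_{\varepsilon_i\varepsilon_{i+1}},\qquad\chi_{+-}=I,\quad\chi_{-+}=I+2J,\quad\chi_{--}=2J-U.
\]
Suppose that $\varepsilon_i=\varepsilon_{i+1}$ for exactly $r\ge1$ values of $i$, and expand the product. The term without $J$ is $\pm(k)$, of depth one. The terms with two or more factors $J$ lie in $\mathfrak m^2$, because $J$ has rank one. A term with one $J$ and $e$ factors $U$ is $\pm2^{e+1}$ times an index of depth $e+1$, plus indices of lower depth. That index lists the numbers of factors $\Xi$ in the segments separated by the $U$'s, read starting from $J$. We have $e=r$ if $J$ comes from $\chi_{-+}$, and $e=r-1$ otherwise. So $Z_{\be}$ is congruent modulo $\mathfrak m^2$ to an element $Z'_{\be}$ of depth at most $r+1$, whose depth $r+1$ part has one term for each adjacent pair $(-,+)$ in $\be$.

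Let $b$ be the least odd integer with $2^b\ge4k$. Then $2^b<16k$, and $k'=k-b-2\ge2$ because $k\ge12$. Consider the compositions $(l_2,\ldots,l_r)$ of $k'$ with all $l_i\le b$ and $r\equiv k\pmod2$. Exactly $2^{k'-2}$ compositions of $k'$ satisfy the parity condition, and at most $k2^{k'-1-b}\le2^{k'-3}$ have a part larger than $b$. So at least $2^{k'-3}>2^{k-9}/k$ compositions remain.

To each of them attach the sequence $\be$ made of alternating runs of lengths $b+2,l_2,\ldots,l_r$, where the first run starts with $-$ and every other run starts with the last sign of the preceding one. As $k-r$ is even, the last run ends with $-$, so $\be$ has exactly $r$ equal adjacent pairs. The pairs $(-,+)$ in the first run give the indices $(b+2-j,l_2,\ldots,l_r,j)$ with $j=1,3,\ldots,b$. Those in the other runs give indices with no component $b+1$. Hence exactly one index in the depth $r+1$ part of $Z'_{\be}$ has a component $b+1$, namely
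\begin{equation}\label{eq:Lyndon}
(b+1,l_2,\ldots,l_r,1).
\end{equation}

Order the positive integers decreasingly, so that \eqref{eq:Lyndon} is a Lyndon word. The Lyndon words are free polynomial generators both for the shuffle product of sequences \cite{Radford} and for the harmonic product \cite{Hoffman2000}. The top depth part of a harmonic monomial in them is the corresponding shuffle monomial. It follows that the top depth part of any element of $\mathfrak m^2$ is a linear combination of shuffle products of nonempty indices.

Suppose that a nontrivial combination of the chosen $Z'_{\be}$ lies in $\mathfrak m^2$, and take its depth $r+1$ part for the largest $r$ that occurs. Shuffling preserves the multiset of components, so we may discard all indices without a component $b+1$. A nontrivial combination of the distinct Lyndon words \eqref{eq:Lyndon} is then a combination of shuffle products, which is impossible. This proves the lower bound.

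Finally, the Lyndon words of weight $k$ give a basis of the weight $k$ part of $\mathfrak m/\mathfrak m^2$. For $k\ge2$ they correspond to the aperiodic binary necklaces of length $k$, so there are at most $2^k/k$ of them, as stated after the theorem.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Askey} R. Askey, Evaluation of Sylvester type determinants using orthogonal polynomials, in \textit{Advances in Analysis}, World Scientific, 2005.

\bibitem{BTT} H. Bachmann, Y. Takeyama and K. Tasaka, Cyclotomic analogues of finite multiple zeta values, \textit{Compos. Math.} \textbf{154} (2018), 2701--2721.

\bibitem{Bouillot} O. Bouillot, The algebra of multitangent functions, \textit{J. Algebra} \textbf{410} (2014), 148--238.

\bibitem{CH} S. Charlton and M. E. Hoffman, Symmetry results for multiple $t$-values, arXiv:2204.14183.

\bibitem{GuoXie} L. Guo and B. Xie, Weighted sum formula for multiple zeta values, \textit{J. Number Theory} \textbf{129} (2009), 2747--2765.

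\bibitem{HPT} Kh. Hessami Pilehrood, T. Hessami Pilehrood and R. Tauraso, New properties of multiple harmonic sums modulo $p$ and $p$-analogues of Leshchiner's series, \textit{Trans. Amer. Math. Soc.} \textbf{366} (2014), 3131--3159.

\bibitem{Hirose} M. Hirose, Multitangent functions and symmetric multiple zeta values, arXiv:2402.13902.

\bibitem{Hoffman1992} M. E. Hoffman, Multiple harmonic series, \textit{Pacific J. Math.} \textbf{152} (1992), 275--290.

\bibitem{Hoffman2000} M. E. Hoffman, Quasi-shuffle products, \textit{J. Algebraic Combin.} \textbf{11} (2000), 49--68.

\bibitem{Holtz} O. Holtz, Evaluation of Sylvester type determinants using block-triangularization, arXiv:math/0506213.

\bibitem{Jarossay} D. Jarossay, Adjoint cyclotomic multiple zeta values and cyclotomic multiple harmonic values, arXiv:1412.5099.

\bibitem{Kaneko} M. Kaneko, An introduction to classical and finite multiple zeta values, \textit{Publ. Math. Besan\c{c}on} (2019), no. 1, 103--129.

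\bibitem{KMY} M. Kaneko, T. Murakami and A. Yoshihara, On finite multiple zeta values of level two, \textit{Pure Appl. Math. Q.} \textbf{19} (2023), 267--280.

\bibitem{LiWang} Z. Li and Z. Wang, Weighted sum formulas for finite multiple mixed values, arXiv:2606.21978.

\bibitem{LWZ} Z. Li, Z. Wang and L. Zhang, A proof of a weighted sum conjecture for finite multiple zeta values of level two, arXiv:2608.10675.

\bibitem{OhnoZudilin} Y. Ohno and W. Zudilin, Zeta stars, \textit{Commun. Number Theory Phys.} \textbf{2} (2008), 325--347.

\bibitem{OSY} M. Ono, S. Seki and S. Yamamoto, Truncated $t$-adic symmetric multiple zeta values and double shuffle relations, \textit{Res. Number Theory} \textbf{7} (2021), 15.

\bibitem{Radford} D. E. Radford, A natural ring basis for the shuffle algebra and an application to group schemes, \textit{J. Algebra} \textbf{58} (1979), 432--454.

\bibitem{Rosen} J. Rosen, Asymptotic relations for truncated multiple zeta values, \textit{J. Lond. Math. Soc.} \textbf{91} (2015), 554--572.

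\bibitem{TT} Y. Takeyama and K. Tasaka, Supercongruences of multiple harmonic $q$-sums and generalized finite/symmetric multiple zeta values, \textit{Kyushu J. Math.} \textbf{77} (2023), 75--120.

\bibitem{Wang} Z. Wang, Refined sum formulas for finite multiple zeta values of level two, arXiv:2609.23562.

\bibitem{Zagier} D. Zagier, Values of zeta functions and their applications, in \textit{First European Congress of Mathematics, Vol. II}, Birkh\"auser, 1994, 497--512.

\bibitem{ZhaoBook} J. Zhao, \textit{Multiple Zeta Functions, Multiple Polylogarithms and Their Special Values}, World Scientific, 2016.

\bibitem{ZhaoEuler} J. Zhao, Finite and symmetric Euler sums and finite and symmetric (alternating) multiple $T$-values, \textit{Axioms} \textbf{13} (2024), 210.

\bibitem{ZhaoMixed} J. Zhao, Finite multiple mixed values, \textit{Foundations} \textbf{4} (2024), 451--467.

\end{thebibliography}

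\end{document}
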